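\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Holant}{\mathrm{Holant}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ising}{\mathrm{Ising}}
\newcommand{\GH}{\#\mathrm{GH}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1.}\enspace\ignorespaces}

\title{The Exponential-Time Complexity of Holant Problems on Graphs of Large Girth from the Symmetries of Tensor Powers}
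\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Fu classified Holant problems with one complex-valued 4-ary Boolean signature as polynomial-time computable or \#P-hard. The classification has since been extended to all finite sets of algebraic signatures on all finite domains. These theorems allow loops and parallel edges, and they do not determine how much time the hard cases need. We strengthen all of them. Every hard Holant problem, on every finite domain, remains \#P-hard on simple $n$-vertex graphs of girth $\Omega(\log n)$. Under \#ETH it needs time $2^{\Omega(n)}$, even on graphs whose girth exceeds any prescribed constant. On 4-regular graphs each bound is optimal up to the hidden constant. The proof finds a ferromagnetic spin system in every hard problem through the symmetries of tensor powers, and it removes short cycles by comparing graph covers modulo a prime.
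\end{abstract}

\section{Introduction}

A dichotomy theorem divides a family of counting problems into those computable in polynomial time and those that are \#P-hard. For counting constraint satisfaction problems (\#CSP), which include graph homomorphisms (\#GH), such a theorem holds for complex weights on every finite domain \cite{CaiChen}. For the more expressive Holant problems on the Boolean domain, dichotomies were obtained for symmetric signatures \cite{CGW}, for real signatures \cite{ShaoCai}, and for sets containing a nonzero signature of odd arity \cite{MWXZ,GSS}.

The remaining cases were settled in 2026. Huang and Fu \cite{HF} treated one complex-valued 4-ary signature, and Liu, Meng and Wang \cite{LMW} treated every finite set of algebraic Boolean signatures. Zhou \cite{Zhou} then gave a decidable dichotomy on every finite domain.

Two questions about the hard side are left by these theorems. The first is how much time is needed. Exhaustive summation takes time $2^{O(n)}$ on $n$ vertices. Under the counting exponential time hypothesis (\#ETH) \cite{DHMTW}, \#P-hardness alone excludes only time $2^{n^{o(1)}}$. Tight bounds are known for several particular problems \cite{Curticapean}, for unweighted \#GH \cite{CCD}, and for Boolean \#CSP \cite{BDR,Liu}. The second question is which graphs are hard. The three Holant dichotomies concern multigraphs, and adding a loop is the basic construction of \cite{HF}. Hardness on simple graphs is known for \#GH \cite{CaiGovorov}. To our knowledge, neither question has been answered for an arbitrary 4-ary Boolean signature.

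We answer both for every finite set $\F$ of algebraic signatures on every finite domain (Theorem~\ref{main}). If $\Holant(\F)$ is on the hard side, then it is \#P-hard on simple graphs of girth at least $c\log n$, for some $c>0$. Under \#ETH it needs time $2^{\Omega(n)}$ on graphs of girth at least $g$, for every fixed $g$. Moreover, for $0<\varepsilon<1$ it has no $2^{O(n^{1-\varepsilon})}$ algorithm on graphs of girth at least $c\varepsilon\log n$. In particular, every hard case of \cite{HF} has complexity $2^{\Theta(n)}$ on simple 4-regular graphs under \#ETH.

We work in the setting of \cite{Zhou}, which uses the covers of a fixed base graph, a balanced form of its signatures, and the Zariski closure of its gadgets. We quote the dichotomy of that paper, and our contribution lies entirely on the hard side. One branch of the hardness proof in \cite{Zhou} starts from a planar Tutte evaluation. Such evaluations have subexponential algorithms, so an exponential bound requires a different source of hardness. We show that in every hard case the closure contains a classical ferromagnetic interaction. We do not construct a gadget for it. Instead we write the interaction down and check that its tensor powers have all the symmetries of the tensor powers of the signatures. Block interpolation \cite{Curticapean} then gives a reduction of linear size from the Ising model.

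To remove short cycles we need invertible binary gadgets of large girth, and the obstacle is cancellation. In characteristic $p$, passing to a regular cover of degree $p^k$ raises the value of a graph to the power $p^k$. Thus graphs of large girth determine the values of all graphs. We deduce that invertible binary gadgets of girth $g$ and size $2^{O(g)}$ exist. This argument is not constructive, but the reduction can use the gadgets of one girth to find those of the next.

Section~2 fixes the notation and states the results that we quote. Section~3 reduces the Ising model to any ferromagnetic interaction, and Section~4 finds such an interaction in every hard case. Section~5 treats binary gadgets of large girth. Section~6 proves the main theorem and discusses its sharpness.

\section{Preliminaries and notation}

We write $\mathfrak{i}$ for the imaginary unit and $a^*$ for the conjugate transpose of $a$. Logarithms are to base 2. Fix a finite domain $D$ of size $d$ and a finite set $\F$ of signatures $f:D^k\to\overline{\mathbb{Q}}\subset\mathbb{C}$, of any arities. A signature grid is a multigraph with a signature $f_v\in\F$ and an ordering of the incident edge ends at each vertex $v$. The problem $\Holant(\F)$ asks for its value
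\[
\sum_{\omega:E\to D}\ \prod_{v} f_v(\omega|_{E(v)}).
\]
The girth is the length of a shortest cycle. A loop has length 1 and two parallel edges form a cycle of length 2, so a graph is simple exactly when its girth is at least 3.

A problem with a size parameter $n$ is \emph{subexponential} if it can be solved in time $O(2^{\delta n})$ for every $\delta>0$. The hypothesis \#ETH says that \#3SAT, measured by the number of variables, is not subexponential. We write $A\preceq B$ if, for every $\varepsilon>0$, the problem $A$ can be solved in time $O(2^{\varepsilon n})$ with queries to $B$ of size $O_\varepsilon(n)$. If $A\preceq B$ and $B$ is subexponential, then so is $A$.

\subsection{Covers, gadgets, and holographic transformations}

The notions in this subsection follow \cite{Zhou}. A \emph{base} is a connected signature grid $H$ with at least one edge. Orient its edges. Give each edge $e$ a Hermitian space $V_e$, and let its tail end carry $V_e$ and its head end carry $V_e^*$. A \emph{tuple} $z=(z_v)$ assigns to each vertex a tensor in the product of the spaces at its ends. The signatures of $H$ form a tuple $x$ with all $V_e=\mathbb{C}^D$. The group $\Gamma=\prod_e\mathrm{GL}(V_e)$ acts on tuples, by a separate holographic transformation on each edge.

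A \emph{cover} $G$ of degree $m$ has $m$ copies of each vertex of $H$. For each edge $e$, the $m$ copies of its tail end are joined bijectively to the $m$ copies of its head end, and these edges have \emph{type} $e$. Covers need not be connected. Placing $z_v$ at every copy of $v$ and contracting all edges gives a $\Gamma$-invariant polynomial $Z_G(z)$. Every cover is a signature grid over $\F$ with value $Z_G(x)$. Let $\Cov(H)$ be the problem of computing $Z_G(x)$, with size parameter $m$.

A \emph{bundle} $U$ is an ordered tensor product of spaces $V_e$ and $V_e^*$. A \emph{gadget} $Q$ on $U$ consists of copies of vertices of $H$ and of bare wires. Each internal edge joins a tail end and a head end of the same type, and the dangling ends form $U\otimes U^*$. It defines an operator $Q(z)\in\End(U)$, where a bare wire acts as the identity. Joining all dangling ends of some gadgets, in accordance with their types, gives a cover together with some circles without vertices. A circle of type $e$ contributes the factor $\dim V_e$.

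The \emph{marginal} of $z_v$ at one end is the partial trace of $z_vz_v^*$ over the other ends. A tuple is \emph{balanced} if, for every edge, the marginal at the tail is the transpose of the marginal at the head. For $s\ge1$ let $z^{(s)}=(z_v^{\otimes s})$, regarded as a tuple with edge spaces $V_e^{\otimes s}$. Then $Q(z^{(s)})=Q(z)^{\otimes s}$. The marginals of $z^{(s)}$ are the tensor powers of those of $z$. Hence $z^{(s)}$ is balanced whenever $z$ is.

\subsection{Results from invariant theory}

The norm of a tuple is given by $\|z\|^2=\sum_v\|z_v\|^2$.

\begin{theorem}[Kempf and Ness \cite{KN}]\label{KN}
The tuples of least norm in the closure of a $\Gamma$-orbit are balanced, and they form one orbit of $\prod_e\mathrm{U}(V_e)$. A balanced tuple has a closed $\Gamma$-orbit, and its stabilizer in $\Gamma$ is the Zariski closure of its stabilizer in $\prod_e\mathrm{U}(V_e)$.
\end{theorem}

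The next theorem is a consequence of the first fundamental theorem of invariant theory. See \cite[Theorem~2.1]{Zhou} for this form, and \cite{CaiYoung} for the earlier use of orbit closures in Holant problems.

\begin{theorem}\label{FFT}
Let $z$ be a tuple with a closed orbit.
\begin{enumerate}
\item If $Z_G(z')=Z_G(z)$ for every cover $G$, then $z$ lies in the closure of the orbit of $z'$.
\item The operators $Q(z)$ of the gadgets on $U$ span the space of operators on $U$ that commute with the stabilizer of $z$.
\end{enumerate}
\end{theorem}

Let $y$ be a tuple of least norm in the closure of the orbit of $x$. Then $Z_G(y)=Z_G(x)$ for every cover $G$. By the Tarski--Seidenberg theorem, a nonempty semialgebraic set defined over the real algebraic numbers has an algebraic point. So we may take $y$ algebraic.

Suppose that $y\ne0$. Since $y$ is balanced and $H$ is connected, all $y_v$ have the same nonzero norm. Replace each $V_e$ by its \emph{active space}, the image of the marginal at the tail of $e$, with an algebraic orthonormal basis. This changes no $Z_G(y)$. Now $y$ is balanced and all its marginals are invertible. We call it the \emph{balanced form} of $H$.

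\begin{definition}
$\C(U)$ is the Zariski closure of $\{\alpha Q(y)\mid \alpha\in\mathbb{C},\ Q\text{ a gadget on }U\}$. The group $\mathbf{U}_s$ is the stabilizer of $y^{(s)}$ in $\prod_e\mathrm{U}(V_e^{\otimes s})$.
\end{definition}

The set $\C(U)$ is defined by equations with algebraic coefficients. The following lemma combines the theorems above with the tensor-power device of \cite[Theorem~2.3]{Zhou}, and we do not claim it as new.

\begin{lemma}\label{member}
An operator $T$ belongs to $\C(U)$ if and only if, for every $s\ge1$, the operator $T^{\otimes s}$ commutes with the action of $\mathbf{U}_s$ on $U^{\otimes s}$.
\end{lemma}
\begin{proof}
The closure of a cone is defined by homogeneous polynomials, and those of degree $s$ are the linear functions of $T^{\otimes s}$. Thus $T\in\C(U)$ if and only if, for every $s$, the operator $T^{\otimes s}$ is in the span of the operators $Q(y)^{\otimes s}=Q(y^{(s)})$. Since $y^{(s)}$ is balanced, Theorems~\ref{KN} and~\ref{FFT} identify this span with the commutant of $\mathbf{U}_s$.
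\end{proof}

\subsection{Block interpolation}

We use Curticapean's method \cite{Curticapean} in the following form.

\begin{lemma}\label{block}
Let $S\subseteq\overline{\mathbb{Q}}^{\,h}$, let $T$ be an algebraic point of the Zariski closure of $\mathbb{C}S$, and let $\varepsilon>0$. There is a finite set $S'\subseteq S$ such that, for every $n$, the tensor $T^{\otimes n}$ is a linear combination of $O(2^{\varepsilon n})$ tensors $T_1\otimes\cdots\otimes T_n$ with $T_j\in S'$. The coefficients lie in a number field independent of $n$, and the terms can be listed in polynomial time each.
\end{lemma}
\begin{proof}
As in the previous proof, $T^{\otimes r}$ lies in the span of $\{R^{\otimes r}\mid R\in S\}$. This span consists of symmetric tensors, so its dimension is at most $(r+1)^h$. Choose $r$ with $(r+1)^h\le2^{\varepsilon r}$. For each $r'\le r$ fix an expansion of $T^{\otimes r'}$ with algebraic coefficients and at most $(r+1)^h$ terms. Divide the $n$ factors into $\lceil n/r\rceil$ blocks of size at most $r$, and multiply the expansions.
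\end{proof}

\subsection{Known dichotomies}

A \emph{state} is a positive semidefinite operator of trace one. For a state $\eta$ on $A$, let $|\sqrt\eta\rangle\in A\otimes\overline A$ be the vector of entries of its positive square root.

\begin{definition}[\cite{Zhou}]\label{test}
A state $\rho$ on $X\otimes Y$ is \emph{matched} if the images of $\tr_Y\rho$ and $\tr_X\rho$ have orthogonal decompositions $\bigoplus_iA_i\otimes B_i$ and $\bigoplus_i\overline{A_i}\otimes C_i$ such that
\[
\rho=\bigoplus_i p_i\,|\sqrt{\eta_i}\rangle\langle\sqrt{\eta_i}|\otimes\beta_i\otimes\gamma_i .
\]
Here $p_i>0$, and $\eta_i,\beta_i,\gamma_i$ are positive definite states on $A_i,B_i,C_i$. A base \emph{fails} if $y\ne0$ and, for some bundles $X$ and $Y$, the set $\C(X\otimes Y)$ contains a state that is not matched.
\end{definition}

\begin{theorem}[{Zhou \cite[Theorem~1.3]{Zhou}}]\label{Zhou}
If no base over $\F$ fails, then $\Holant(\F)$ is computable in polynomial time. Otherwise there is a base $H$ such that $\Cov(H)$ is \#P-hard under polynomial-time Turing reductions.
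\end{theorem}

This criterion is decidable \cite[Theorem~1.5]{Zhou}. For a symmetric $q\times q$ matrix $M$, let $\GH(M)$ be the problem of computing
\[
\hom(G,M)=\sum_{a:V\to[q]}\ \prod_{uv\in E}M_{a_ua_v}
\]
on loopless multigraphs $G=(V,E)$, with size parameter $|V|+|E|$. Let $\Ising(\theta)$ be the case $M=\left(\begin{smallmatrix}1&\theta\\ \theta&1\end{smallmatrix}\right)$. For $0<\theta<1$ this signature is neither affine nor of product type. Hence the \#ETH dichotomy for Boolean \#CSP of bounded degree contains the following statement.

\begin{theorem}[{Liu \cite[Theorem~1.2]{Liu}}]\label{Ising}
Let $\theta$ be algebraic with $0<\theta<1$. Under \#ETH, $\Ising(\theta)$ is not subexponential.
\end{theorem}

\section{Reductions from the Ising model}

\begin{definition}
A symmetric matrix $M$ with entries in $[0,1]$ is \emph{ferromagnetic} if
\begin{itemize}
\item all diagonal entries are 1;
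\item rows $a$ and $b$ are equal whenever $M_{ab}=1$;
\item some entry lies strictly between 0 and 1.
\end{itemize}
A \emph{ferromagnetic gate} on a bundle $U$ is an operator
\[
K=\sum_{a,b\in[q]}M_{ab}\ \xi_a\xi_a^*\otimes\xi_b\xi_b^*\ \in\End(U\otimes U),
\]
where $M$ is ferromagnetic and $\xi_1,\dots,\xi_q\in U$ are orthonormal.
\end{definition}

\begin{lemma}\label{ferro}
Let $M$ be an algebraic ferromagnetic matrix, and let $\theta$ be its largest entry below 1. Then $\Ising(\theta)\preceq\GH(M)$.
\end{lemma}
\begin{proof}
Write $a\sim b$ if $M_{ab}=1$. This is the equivalence relation of having equal rows. Let $n_a$ be the size of the class of $a$, and let $\Sigma=\{(s,t)\mid M_{st}=\theta\}$. For $j,l\ge1$ define functions on $\Sigma\times[q]$ by
\[
w_{j,l}(s,t,a)=(M_{sa}M_{at})^j\Big(\sum_bM_{ab}^{\,j}\Big)^l .
\]
If $a\sim s$ or $a\sim t$, then $M_{sa}M_{at}=\theta$. Otherwise this product is at most $\theta^2$. Let $\chi(s,t,a)$ be the indicator of the first alternative. Then $\theta^{-j}w_{j,l}\to\chi\, n_a^l$ as $j\to\infty$.

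A polynomial evaluated at $\chi\, n_a^l$ is a linear combination of exponential functions of $l$ with positive bases. If it vanishes for all $l\ge1$, then it vanishes for $l=-1$. Therefore $w=\chi\, n_a^{-1}$ lies in the Zariski closure of the multiples of the $w_{j,l}$.

Given $G=(V,E)$ and functions $w_u$ on $\Sigma\times[q]$ for $u\in V$, consider the multilinear expression
\begin{equation}\label{apex}
\sum_{(s,t)\in\Sigma}\ \sum_{a:V\to[q]}\ \prod_{u\in V}w_u(s,t,a_u)\prod_{uv\in E}M_{a_ua_v}.
\end{equation}
If every $w_u=w$, it equals $|\Sigma|$ times the Ising value of $G$. By Lemma~\ref{block}, it suffices to compute \eqref{apex} when each $w_u$ belongs to a fixed finite set of functions $w_{j,l}$.

Add two vertices to $G$, whose values will be $s$ and $t$. If $w_u=w_{j,l}$, join $u$ by $j$ parallel edges to each of these two vertices and to each of $l$ new private neighbors. The indicator of $\Sigma$ is a fixed polynomial in $M_{st}$, and $M_{st}^{\,k}$ is realized by $k$ edges between the two added vertices. So \eqref{apex} is a linear combination of a constant number of values $\hom(G',M)$, with $G'$ of size $O_\varepsilon(|V|+|E|)$.
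\end{proof}

\begin{lemma}\label{gatehard}
If $\C(U\otimes U)$ contains a ferromagnetic gate, then under \#ETH the problem $\Cov(H)$ is not subexponential.
\end{lemma}
\begin{proof}
The data $(M,\xi_1,\dots,\xi_q)$ of ferromagnetic gates in $\C(U\otimes U)$ form a semialgebraic set defined over the real algebraic numbers. So we may assume that they are algebraic. By Theorem~\ref{Ising} and Lemma~\ref{ferro}, it suffices to show $\GH(M)\preceq\Cov(H)$.

Let $G$ be an instance. Each isolated vertex contributes a factor $q$, so assume there is none. Take one copy of the gate $K$ for each edge, and assign its two tensor factors to the two endpoints. At each vertex, compose the assigned factors in a cycle. The trace of a product of projections $\xi_a\xi_a^*$ is 1 if all indices agree and is 0 otherwise. Hence this network has value $\hom(G,M)$.

Apply Lemma~\ref{block} to $K$ and the set of operators $Q(y)$. In each term of the expansion, all copies of $K$ are replaced by gadgets of size $O_\varepsilon(1)$. Apart from circles of known value, the result is a cover $G'$ of degree $O_\varepsilon(|E|)$. Its value is $Z_{G'}(y)=Z_{G'}(x)$.
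\end{proof}

\section{States that are not matched}

In this section we show that a failing base always has a ferromagnetic gate.

\subsection{The correlation map}

Let $\rho$ be a state on $X\otimes Y$ whose marginals $\sigma=\tr_Y\rho$ and $\tau=\tr_X\rho$ are invertible. Define
\[
\Psi(a)=\tau^{-1/2}\tr_X\big(\rho(a\otimes I)\big)\tau^{-1/2},\qquad
\Psi'(b)=\sigma^{-1/2}\tr_Y\big(\rho(I\otimes b)\big)\sigma^{-1/2},
\]
and let $\Phi=\Psi'\Psi$, a linear map on $\End(X)$. Maps of this kind, and the behavior of their second eigenvalue under tensor powers, are familiar from the theory of maximal correlation \cite{Witsenhausen,Beigi}. The two lemmas below use standard arguments about quantum channels, and a related calculation appears in \cite[Section~4]{Zhou}.

Put $\langle a,a'\rangle_\sigma=\tr(a^*\sigma^{1/2}a'\sigma^{1/2})$. This inner product is real on Hermitian operators, and
\begin{equation}\label{adjoint}
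\langle b,\Psi(a)\rangle_\tau=\tr\big(\rho(a\otimes b^*)\big)=\langle\Psi'(b),a\rangle_\sigma .
\end{equation}
Both $\Psi$ and $\Psi'$ map $I$ to $I$. Since $\rho\ge0$, each becomes completely positive when composed with transposition on either side. Hence $\Phi$ is unital and completely positive.

\begin{lemma}\label{structure}
The map $\Phi$ is self-adjoint for $\langle\,,\rangle_\sigma$ and has eigenvalues in $[0,1]$. Its fixed space $\N$ is a unital $*$-algebra. Choose an orthogonal decomposition $X=\bigoplus_iX_i$, $X_i=A_i\otimes B_i$, with $\N=\bigoplus_i\End(A_i)\otimes I$, and let $P_i$ be the projection onto $X_i$. Then:
\begin{enumerate}
\item $\Phi$ preserves each block $P_i\End(X)P_j$. For $i\ne j$ its eigenvalues on this block are less than 1.
\item On $\End(X_i)$ we have $\Phi=\mathrm{id}\otimes\Phi_i$, where 1 is a simple eigenvalue of $\Phi_i$.
\item $\sigma=\bigoplus_ip_i\,\eta_i\otimes\beta_i$ with $p_i>0$ and positive definite states $\eta_i,\beta_i$. Moreover, $\lim_k\Phi_i^k(b)=\tr(\beta_ib)I$.
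\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{adjoint}, $\Phi$ is self-adjoint and positive semidefinite. It is a contraction in operator norm, so its eigenvalues lie in $[0,1]$. Also $\tr(\sigma\Phi(a))=\langle I,\Phi(a)\rangle_\sigma=\tr(\sigma a)$.

For $a\in\N$ the Schwarz inequality gives $\Phi(a^*a)\ge a^*a$. Both sides have the same trace against the positive definite $\sigma$, so they are equal. The same holds for $a^*$. By Choi's theorem on multiplicative domains \cite{Choi}, $\Phi(aba')=a\Phi(b)a'$ for all $a,a'\in\N$ and all $b$. Thus $\N$ is a $*$-algebra, and $\Phi$ preserves the blocks and the commutant $\bigoplus_iI\otimes\End(B_i)$ of $\N$. Since $\N$ is the whole fixed space, 1 and 2 follow.

The limit of $\Phi_i^k$ is a unital positive map onto the scalars, so it is $b\mapsto\tr(\beta_ib)I$ for a state $\beta_i$. The functional $\tr(\sigma\,\cdot)$ is invariant under $\lim_k\Phi^k$. It therefore vanishes on the blocks with $i\ne j$, and on $\End(X_i)$ it satisfies $\tr(\sigma(a\otimes b))=\tr(\sigma(a\otimes I))\tr(\beta_ib)$. This gives 3.
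\end{proof}

\begin{lemma}\label{idempotent}
If all eigenvalues of $\Phi$ are 0 or 1, then $\rho$ is matched.
\end{lemma}
\begin{proof}
Let $\N'$ be the fixed algebra of $\Psi\Psi'$. The map $\Psi$ restricts to a bijection $\N\to\N'$ with inverse $\Psi'$. Put $\varphi(a)=\Psi(a)^T$. Then $\varphi$ is a bijection between the $*$-algebras $\N$ and $\N'^{\,T}$, and both $\varphi$ and $\varphi^{-1}$ are unital and completely positive. For $a\in\N$ the Schwarz inequality gives
\[
a^*a=\varphi^{-1}\big(\varphi(a^*a)\big)\ge\varphi^{-1}\big(\varphi(a)^*\varphi(a)\big)\ge a^*a .
\]
So $\varphi(a^*a)=\varphi(a)^*\varphi(a)$, and $\varphi$ is a $*$-isomorphism by polarization. Hence we can write $Y=\bigoplus_i\overline{A_i}\otimes C_i$ with $\Psi(a\otimes I_{B_i})=a^T\otimes I_{C_i}$. Lemma~\ref{structure}, with $X$ and $Y$ exchanged, gives $\tau=\bigoplus_iq_i\,\zeta_i^T\otimes\gamma_i$ with $q_i>0$ and positive definite states $\zeta_i,\gamma_i$.

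By assumption $\Phi$ is a projection, and $\ker\Phi=\ker\Psi$ by \eqref{adjoint}. Thus $\Psi=\Psi\Phi$. It follows that $\Psi$ vanishes on the blocks with $i\ne j$, and that $\Psi(a\otimes b)=\tr(\beta_ib)\,a^T\otimes I$ on $\End(X_i)$.

Now use $\tr(\rho(u\otimes u'))=\tr(u'\tau^{1/2}\Psi(u)\tau^{1/2})$. If $u$ and $u'$ each lie in one block, this is zero unless both blocks are diagonal with the same index $i$. In that case, for $u=a\otimes b$ and $u'=a'\otimes c$, it equals
\[
q_i\tr\Big(a'\sqrt{\zeta_i^T}\,a^T\sqrt{\zeta_i^T}\Big)\tr(\beta_ib)\tr(\gamma_ic)
=q_i\,\langle\sqrt{\zeta_i}|a\otimes a'|\sqrt{\zeta_i}\rangle\,\tr(\beta_ib)\tr(\gamma_ic).
\]
These values determine $\rho$, and they show that it has the form in Definition~\ref{test}.
\end{proof}

\subsection{Finding a ferromagnetic gate}

\begin{lemma}\label{gate}
Suppose that $\C(X\otimes Y)$ contains a state $\rho$ that is not matched. Then $\C(U\otimes U)$ contains a ferromagnetic gate, where $U=X$ or $U=X\otimes X$.
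\end{lemma}
\begin{proof}
Let $X_\circ$ and $Y_\circ$ be the images of the marginals of $\rho$. Regard $\rho$ as a state on $X_\circ\otimes Y_\circ$ and use the notation of Lemma~\ref{structure}. The correlation map of $\rho^{\otimes s}$ is $\Phi^{\otimes s}$. Call a unitary $u$ on $X_\circ^{\otimes s}$ a \emph{symmetry} if $u$ commutes with $\sigma^{\otimes s}$ and the map $a\mapsto uau^*$ commutes with $\Phi^{\otimes s}$.

An element of $\mathbf{U}_s$ acts on $X^{\otimes s}$ and $Y^{\otimes s}$ by unitaries $u_X$ and $u_Y$. By Lemma~\ref{member}, $u_X\otimes u_Y$ commutes with $\rho^{\otimes s}$. So $u_X$ and $u_Y$ commute with the marginals of $\rho^{\otimes s}$, and the definition of $\Phi$ shows that $u_X$ restricts to a symmetry.

We will define a ferromagnetic gate $K$ on $X^{\otimes k}$, with $k=1$ or $2$, that is supported on $X_\circ^{\otimes2k}$. By Lemma~\ref{member} it then suffices to prove
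\begin{equation}\label{goal}
K^{\otimes s}\text{ commutes with }u^{\otimes2k}\text{ for every }s\ge1\text{ and every symmetry }u\text{ of }X_\circ^{\otimes s}.
\end{equation}

Since the eigenvalues of $\Phi$ lie in $[0,1]$, the fixed algebra of $\Phi^{\otimes s}$ is $\N^{\otimes s}$. Its minimal central projections are $P_\bi=P_{i_1}\otimes\cdots\otimes P_{i_s}$, with images $X_\bi$. Conjugation by a symmetry $u$ preserves $\N^{\otimes s}$ and its commutant. In particular $uP_\bi u^*=P_{\pi(\bi)}$ for a permutation $\pi$ of the multi-indices.

By Lemma~\ref{idempotent}, $\Phi$ has an eigenvalue in $(0,1)$. It occurs on a block with $i\ne j$ or for some $\Phi_i$.

\heading{Case 1} It occurs on a block with $i\ne j$.

Let $r_{ij}$ be the largest eigenvalue of $\Phi$ on $P_i\End(X_\circ)P_j$. Then $r_{ii}=1$, and $r_{ij}=r_{ji}$ because $\Phi(a^*)=\Phi(a)^*$. For $i\ne j$ we have $0\le r_{ij}<1$, and one of these numbers is positive. Thus
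\[
K=\sum_{i,j}r_{ij}\,P_i\otimes P_j
\]
is a ferromagnetic gate, where the $\xi_a$ run through orthonormal bases of the $X_i$. The coefficient of $P_\bi\otimes P_\bj$ in $K^{\otimes s}$ is $\prod_lr_{i_lj_l}$. This is the largest eigenvalue of $\Phi^{\otimes s}$ on the block $(\bi,\bj)$. Conjugation by $u$ maps that block onto the block $(\pi(\bi),\pi(\bj))$ and commutes with $\Phi^{\otimes s}$. So the two blocks have the same coefficient, which proves \eqref{goal}.

\heading{Case 2} It occurs for some $\Phi_i$.

Let $\lambda>0$ be the largest number below 1 that is an eigenvalue of some $\Phi_i$. Let $W_i$ be the real space of Hermitian $w\in I_{A_i}\otimes\End(B_i)$ with $\Phi(w)=\lambda w$. Since $\Phi$ commutes with taking adjoints, some $W_i$ is nonzero. Every $w\in W_i$ is orthogonal to the fixed vector $P_i$. In particular a nonzero $w$ is not scalar on $X_i$.

Similarly, let $W_\bi$ consist of the Hermitian $w\in\End(X_\bi)$ that commute with $\N^{\otimes s}$ and satisfy $\Phi^{\otimes s}(w)=\lambda w$. This description shows that $uW_\bi u^*=W_{\pi(\bi)}$. A product of numbers in $[0,\lambda]\cup\{1\}$ equals $\lambda$ only if one factor is $\lambda$ and all others are 1. As 1 is a simple eigenvalue of each $\Phi_i$, we obtain
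\begin{equation}\label{additive}
W_\bi=\bigoplus_{l=1}^sW_{i_l}^{[l]} .
\end{equation}
Here the superscript $[l]$ means that an operator acts on the $l$th of the $s$ tensor factors, with the identity on the others.

In each subcase below we choose $k$ and, for each $i$, a finite family of commuting Hermitian operators $c$ on $X_i^{\otimes k}$. For at least one $i$ the family contains a nonscalar operator. We put
\begin{equation}\label{laplace}
L_i=\sum_c(c\otimes I-I\otimes c)^2\in\End(X_i^{\otimes2k}),\qquad K=\bigoplus_i\exp(-L_i),
\end{equation}
and extend $K$ by zero on the orthogonal complement of $\bigoplus_iX_i^{\otimes2k}$.

Let the $\xi_a$ run through joint orthonormal eigenbases of the spaces $X_i^{\otimes k}$, and let $v_a$ be the real vector of eigenvalues of $\xi_a$. Then $K$ is a ferromagnetic gate. Indeed, $M_{ab}=\exp(-\|v_a-v_b\|^2)$ when $\xi_a$ and $\xi_b$ belong to the same $X_i^{\otimes k}$, and $M_{ab}=0$ otherwise.

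Moreover, $K^{\otimes s}=\bigoplus_\bi\exp(-L_\bi)$ with $L_\bi=\sum_lL_{i_l}^{[l]}$. The operator $L_\bi$ is given by the first formula in \eqref{laplace} for the family of all $c^{[l]}$, where $1\le l\le s$ and $c$ belongs to the family of $i_l$. To prove \eqref{goal}, it remains to check that conjugation by $u^{\otimes2k}$ sends $L_\bi$ to $L_{\pi(\bi)}$.

\heading{Subcase 2.1} Every $W_i$ consists of commuting operators.

Take $k=1$, and let the family be an orthonormal basis of $W_i$ for $\langle\,,\rangle_\sigma/\tr(\sigma P_i)$. For this inner product $P_i$ is a unit vector orthogonal to $W_i$. By \eqref{additive}, the $c^{[l]}$ therefore form an orthonormal basis of $W_\bi$ for $\langle\,,\rangle_{\sigma^{\otimes s}}/\tr(\sigma^{\otimes s}P_\bi)$. Since $u$ commutes with $\sigma^{\otimes s}$, conjugation by $u$ is an isometry from $W_\bi$ onto $W_{\pi(\bi)}$. The sum in \eqref{laplace} does not depend on the choice of a real orthonormal basis. So $L_\bi$ is sent to $L_{\pi(\bi)}$.

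\heading{Subcase 2.2} Some $W_i$ contains two operators that do not commute.

Take $k=2$. Let $\mathfrak{a}_i$ be the real Lie algebra generated by $\mathfrak{i}W_i$. It consists of skew-Hermitian operators, so $[\mathfrak{a}_i,\mathfrak{a}_i]$ is a direct sum of compact simple ideals. For at least one $i$ this sum is nonzero. For each simple ideal $\mathfrak{s}$, choose an orthonormal basis $t_1,t_2,\dots$ for the negative of its Killing form, and put
\[
c_{\mathfrak{s}}=\sum_jt_j\otimes t_j\in\End(X_i\otimes X_i).
\]
This operator depends only on $\mathfrak{s}$. It is Hermitian, nonzero and of trace zero, hence not scalar. Distinct simple ideals commute, so the $c_{\mathfrak{s}}$ commute. We take them as the family of $i$.

Let $\mathfrak{a}_\bi$ be the Lie algebra generated by $\mathfrak{i}W_\bi$. By \eqref{additive} it is the sum of the mutually commuting algebras $\mathfrak{a}_{i_l}^{[l]}$. The simple ideals of $[\mathfrak{a}_\bi,\mathfrak{a}_\bi]$ are therefore exactly the $\mathfrak{s}^{[l]}$, and $c_{\mathfrak{s}^{[l]}}=c_{\mathfrak{s}}^{[l]}$. Conjugation by $u$ is an isomorphism from $\mathfrak{a}_\bi$ onto $\mathfrak{a}_{\pi(\bi)}$. It matches their simple ideals and preserves Killing forms. Thus conjugation by $u\otimes u$ maps the family of $\bi$ bijectively onto the family of $\pi(\bi)$, and $L_\bi$ is sent to $L_{\pi(\bi)}$.
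\end{proof}

Lemmas~\ref{gate} and~\ref{gatehard} give the main result of this section.

\begin{theorem}\label{coverETH}
If the base $H$ fails, then under \#ETH the problem $\Cov(H)$ is not subexponential.
\end{theorem}

\section{Binary gadgets of large girth}

In this section $H$ is any base with $y\ne0$, and $\mathbb{K}$ is a number field containing the entries of its balanced form $y$.

A \emph{link} of type $e$ is a cover with a marked edge of type $e$. Its size is the number of vertices of the cover, and its girth is the girth of the cover. Cutting the marked edge gives a binary gadget. Its operator $A\in\End(V_e)$ at $y$ is the \emph{matrix} of the link, and $\tr A$ is the value of the cover.

To \emph{insert} a link into an edge of type $e$ of another cover, take the disjoint union and exchange the heads of this edge and the marked edge. The result is a cover, and the effect on its value is to place $A$ on the edge. A cycle that uses one of the two new edges uses both, and it contains a path between the ends of the marked edge inside the cut link. So it is longer than the girth of the link. We record three consequences.
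\begin{itemize}
\item Inserting links of girth greater than $g$ into a cover of girth greater than $g$ keeps the girth greater than $g$.
\item Inserting such links into all edges of an arbitrary cover gives girth greater than $g$.
\item A product of matrices of such links of type $e$ is the matrix of such a link, whose size is the sum of their sizes.
\end{itemize}

\subsection{Covers of prime power degree}

The next lemma combines the girth argument of Margulis \cite{Margulis} with the usual cancellation of orbits in modular counting, as in \cite{FabenJerrum}.

\begin{lemma}\label{pcover}
Let $G$ be a cover and $p$ a prime. There is a constant $C_0$ with the following property. For every $g\ge1$ there are a power $q$ of $p$ and a cover $\widetilde G$ of girth greater than $g$, with at most $C_0^g$ vertices and edges, such that $Z_{\widetilde G}(z)=Z_G(z)^q$ for every tuple $z$ over a field of characteristic $p$.
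\end{lemma}
\begin{proof}
The matrices $a=\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\p&1\end{smallmatrix}\right)$ freely generate a free group. So do the matrices $u_j=a^jba^{-j}$, one for each edge $j$ of $G$. Let $\mu$ bound the operator norms of all $u_j^{\pm1}$, and let $p^t$ be the least power of $p$ above $\mu^g+1$. A nonempty reduced word of length at most $g$ in the $u_j$ differs from $I$ and has entries bounded by $\mu^g$. Hence it differs from $I$ modulo $p^t$.

Let $\Delta$ be the group generated by the $u_j$ modulo $p^t$. Its elements are congruent to $I$ modulo $p$, so its order $q$ is a power of $p$, and $q\le p^{4t}$. Let $\widetilde G$ have vertex set $V(G)\times\Delta$. If edge $j$ goes from $v$ to $v'$, join the corresponding ends of $(v,h)$ and $(v',hu_j)$ for every $h\in\Delta$. A cycle in $\widetilde G$ gives a nonempty reduced word that is trivial in $\Delta$. So the girth exceeds $g$.

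Left multiplication by $\Delta$ permutes the edge assignments of $\widetilde G$ and preserves their weights. An orbit with more than one element has size divisible by $p$ and contributes zero. The fixed assignments are the lifts of assignments of $G$, and lifting raises the weight to the power $q$. In characteristic $p$ the sum of these powers is $Z_G(z)^q$.
\end{proof}

\subsection{Invertible links}

\begin{theorem}\label{links}
There are an integer $C\ge2$ and a prime ideal $\mathfrak{p}$ of $\mathbb{K}$, with residue field $\mathbb{F}_p$ and at which $y$ is integral, such that the following holds. For every $g\ge1$ and every edge $e$ of $H$, some link of type $e$ has girth greater than $g$, size at most $C^g$, and a matrix that is invertible modulo $\mathfrak{p}$.
\end{theorem}
\begin{proof}
Let $s$ be a common multiple of the numbers $\dim V_e$, and let $z=y^{(s)}$. This tuple is balanced and has invertible marginals. For a list $T=(T_e)$ with $T_e\in\End(V_e^{\otimes s})$, let $Tz$ be the tuple obtained by applying $T_e$ at the tail end of each edge $e$. Then $Z_G(Tz)$ is the value of $G$ at $z$ with $T_e$ placed on every edge of type $e$.

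\heading{Part I} We first choose the prime.

Suppose that $Z_G(Tz)=Z_G(z)$ for all covers $G$. By Theorems~\ref{KN} and~\ref{FFT}, $z$ lies in the closure of the orbit of $Tz$. On that closure, the flattening at the tail end of $e$ has rank at most $\operatorname{rank}T_e$. For $z$ it has full rank. Hence every $T_e$ is invertible.

In other words, the equations
\[
\prod_e\det T_e=0,\qquad Z_G(Tz)-Z_G(z)=0\quad\text{for all covers }G
\]
have no common complex solution $T$. By the Nullstellensatz, 1 is a combination of finitely many of their left-hand sides, with coefficients that are polynomials over $\mathbb{K}$. Let $G_1,\dots,G_t$ be the covers that occur.

Infinitely many prime ideals of $\mathbb{K}$ have a prime residue field. Choose one, $\mathfrak{p}$, at which $y$ and all these coefficients are integral. Reducing the identity modulo $\mathfrak{p}$, we obtain the following statement over $\mathbb{F}_p$:
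\begin{equation}\label{rigid}
\text{if }Z_{G_i}(Tz)=Z_{G_i}(z)\text{ for }1\le i\le t,\text{ then every }T_e\text{ is invertible.}
\end{equation}
None of these choices depends on $g$. From now on we work over $\mathbb{F}_p$.

\heading{Part II} We next find algebras that are stable under insertion.

Fix $g$, and let $\widetilde G_1,\dots,\widetilde G_t$ be given by Lemma~\ref{pcover}. Let $N_0=2^{O(g)}$ bound their numbers of vertices and edges. Put $h=\sum_e\dim\End(V_e^{\otimes s})$ and $N_{j+1}=N_0(1+hN_j)$.

Let $\mathcal{B}_{e,j}$ be the algebra, without an adjoined identity, generated by the operators $A^{\otimes s}$, where $A$ is the matrix of a link of type $e$, girth greater than $g$ and size at most $N_j$. Products of at most $h$ generators span it. So it is spanned by the operators $A^{\otimes s}$ of links of type $e$, girth greater than $g$ and size at most $hN_j$.

The algebras increase with $j$, and the sum of their dimensions is at most $h$. Hence there is $j\le h$ with $\mathcal{B}_{e,j}=\mathcal{B}_{e,j+1}$ for all $e$. Denote these algebras by $\mathcal{B}_e$. Note that $hN_j=2^{O(g)}$.

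The quotient of $\mathcal{B}_e$ by its nilpotent radical is zero or has an identity element. Let $T_e\in\mathcal{B}_e$ be zero in the first case and a lift of the identity in the second. For $B\in\mathcal{B}_e$ the operator $T_eB-B$ is in the radical, so it is nilpotent. Therefore
\begin{equation}\label{trace}
\tr(T_eB)=\tr B\qquad\text{for all }B\in\mathcal{B}_e .
\end{equation}

\heading{Part III} Finally we show that $T_e$ is invertible.

Evaluate $\widetilde G_i$ at $z$, and place the operators $T_e$ on its edges one edge at a time. At a given step, cut the next edge, say of type $e$, and let $B$ be the resulting operator. Expand each operator already placed in terms of links of size at most $hN_j$. This expresses $B$ as a linear combination of operators of links of girth greater than $g$ and size at most $N_0+N_0hN_j=N_{j+1}$. So $B\in\mathcal{B}_e$. By \eqref{trace}, placing $T_e$ on this edge does not change the value.

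Thus $Z_{\widetilde G_i}(Tz)=Z_{\widetilde G_i}(z)$. Over $\mathbb{F}_p$, Lemma~\ref{pcover} turns this into $Z_{G_i}(Tz)=Z_{G_i}(z)$. By \eqref{rigid}, $T_e$ is invertible. Some positive power of $T_e$ is then $I$, and so $I\in\mathcal{B}_e$.

The form $(\det A)^{s/\dim V_e}$ is a linear function of $A^{\otimes s}$, and this linear function equals 1 at $I$. It cannot vanish on a spanning set of $\mathcal{B}_e$. Hence some link of type $e$, girth greater than $g$ and size at most $hN_j$ has $\det A\ne0$ in $\mathbb{F}_p$.
\end{proof}

A \emph{$g$-system} consists of one link as in Theorem~\ref{links} for each edge of $H$, together with the exact matrices of these links over $\mathbb{K}$. The matrices are invertible, and their entries have bit length $O(C^g)$.

\begin{lemma}\label{remove}
Suppose that a $g$-system is given. Let $G$ be a cover of degree $m$, let $r\ge1$, and put $R=(r+1)^{d^2}$. Then $Z_G(x)$ is a linear combination of at most $R^{|E(H)|\lceil m/r\rceil}$ values $Z_{G'}(x)$. Each $G'$ is a cover of girth greater than $g$ with at most $m\big(|V(H)|+|E(H)|RC^g\big)$ vertices. Each $G'$ and its coefficient can be computed in time polynomial in $m$, $r$ and $C^g$.
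\end{lemma}
\begin{proof}
Let $A$ be the matrix of the link of type $e$, and let $1\le r'\le r$. The $R+1$ operators $(A^k)^{\otimes r'}$ with $0\le k\le R$ lie in the $r'$th symmetric power of $\End(V_e)$, which has dimension at most $R$. Take a linear dependence and multiply it by the inverse of its lowest term. This gives
\[
I^{\otimes r'}=\sum_{k=1}^Rc_k\,(A^k)^{\otimes r'} .
\]
The $c_k$ can be found from a linear system with one equation for each monomial of degree $r'$ in the matrix entries.

Divide the $m$ edges of each type into $\lceil m/r\rceil$ blocks of size at most $r$, and apply this identity to every block. In each term of the resulting expansion of $Z_G(y)$, every edge of $G$ receives a chain of between 1 and $R$ links. This gives a cover $G'$ of the stated girth and size. Finally, the values of covers at $y$ and at $x$ agree.
\end{proof}

\section{Proof of the main theorem}

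\subsection{Lower bounds under \#ETH}

\begin{lemma}\label{ETHgirth}
Suppose that some base $H$ fails and that \#ETH holds. Then there are constants $c,\gamma>0$ with the following properties.
\begin{enumerate}
\item For every $g\ge3$, $\Holant(\F)$ has no $O(2^{\gamma^gn})$ algorithm on $n$-vertex graphs of girth at least $g$.
\item For every $0<\varepsilon<1$, it has no $2^{O(n^{1-\varepsilon})}$ algorithm on simple $n$-vertex graphs of girth at least $c\varepsilon\log n$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{coverETH}, there is $0<\delta<1$ such that $\Cov(H)$ has no $O(2^{\delta m})$ algorithm. Fix $r$ so large that Lemma~\ref{remove} produces $O(2^{\delta m/3})$ covers. There is a constant $C_1\ge C$, independent of $g$, such that each has at most $C_1^gm$ vertices. Put $\gamma=\delta/(3C_1)$ and $c=1/(4\log C_1)$.

For fixed $g$, a $g$-system is a constant amount of data. An algorithm as in 1 evaluates each of the covers in time $O(2^{\delta m/3})$. This solves $\Cov(H)$ in time $2^{2\delta m/3}m^{O(1)}$, a contradiction.

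For 2, fix a rational number $\varepsilon'$ with $\varepsilon/2\le\varepsilon'\le\varepsilon$. Let $m$ be large and take $g=\lfloor\varepsilon'\log m/\log C_1\rfloor$. Then $C^g\le m^{\varepsilon}$, so exhaustive search finds a $g$-system in time $2^{O(m^\varepsilon\log m)}$. Each cover has $n\le m^{1+\varepsilon}\le m^2$ vertices and girth at least $g+1\ge\max(3,c\varepsilon\log n)$. An algorithm as in 2 evaluates it in time $2^{O(m^{1-\varepsilon^2})}$. The total time is $2^{\delta m/3+o(m)}$, again a contradiction.
\end{proof}

\subsection{\#P-hardness at logarithmic girth}

A polynomial-time reduction cannot find links of logarithmic girth by exhaustive search. We first show that a \#P oracle can find them, using Toda's amplification of the modulus \cite{Toda}.

\begin{lemma}\label{search}
A $g$-system can be computed in time polynomial in $C^g$ with an oracle for \#SAT.
\end{lemma}
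\begin{proof}
Fix a type $e$. Encode the links of this type and of size at most $C^g$ by binary strings $w$ of a common length $t$, polynomial in $C^g$. Call $w$ \emph{good} if it encodes a link as in Theorem~\ref{links}.

Replace each entry of $y$ by the integer in $\{0,\dots,p-1\}$ that represents its residue. The entries of the resulting integer matrix $A_w$ of the link are \#P functions of $w$. Put $\chi(w)=(\det A_w)^{p-1}$ if $w$ encodes a link of girth greater than $g$, and put $\chi(w)=0$ otherwise. Then $\chi$ is a GapP function, that is, a difference of two \#P functions. Modulo $p$ it is the indicator of the good strings.

If an integer $u$ is 0 or 1 modulo $k$, then $3u^2-2u^3$ has the same residue modulo $k^2$. Applying this map $\lceil\log(t+1)\rceil$ times to $\chi$ gives a polynomial in $\chi$ whose degree and coefficient lengths are $t^{O(1)}$. It equals the indicator modulo $p^{t+1}$. By the closure properties of GapP \cite{FFK}, its sum over all strings with a given prefix is again a GapP function. Since $p^{t+1}>2^t$, this sum determines the number of good strings with that prefix.

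A good string exists, so we can find one bit by bit. After clearing denominators, the coordinates of the entries of its exact matrix in an integral basis of $\mathbb{K}$ are also GapP functions.
\end{proof}

\begin{lemma}\label{loggirth}
If $\Cov(H)$ is \#P-hard, then for some $c>0$ it is \#P-hard on simple $n$-vertex covers of girth at least $c\log n$.
\end{lemma}
\begin{proof}
If $y=0$, then all nonempty covers have value zero. In that case $\#\mathrm{P}\subseteq\mathrm{FP}$ and there is nothing to prove. So assume $y\ne0$.

Compose the reduction from \#SAT to $\Cov(H)$ with Lemma~\ref{remove} for $r=m$. We obtain a constant $a$ with the following property. Given a $g$-system, an instance of \#SAT of length $\ell$ can be solved in time $(\ell C^g)^a$, with queries to covers of girth greater than $g$ and with at most $(\ell C^g)^a$ vertices.

By Lemma~\ref{search}, there is a constant $b\ge1$ such that a $(g+1)$-system can be computed in time $C^{bg}$ with \#SAT queries of length at most $C^{bg}$. We answer those queries using the $g$-system. Every cover queried has $n\le C^{a(b+1)g}$ vertices. Its girth therefore exceeds $c\log n$, where $c=1/(a(b+1)\log C)$.

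The reduction starts from a fixed $2$-system, so all queried covers are simple. Given an instance of \#SAT of length $\ell$, it computes $g$-systems for $g=3,4,\dots$ in turn until $C^g\ge\ell$. It then solves the instance with the last system, and these queries obey the same bound. The total time is polynomial in $\ell$.
\end{proof}

\subsection{Completion of the proof}

\begin{theorem}\label{main}
Let $\F$ be a finite set of algebraic complex-valued signatures on a finite domain. If no base over $\F$ fails, then $\Holant(\F)$ is computable in polynomial time. Otherwise there are constants $c,\gamma>0$, depending only on $\F$, such that the following hold, where $n$ is the number of vertices.
\begin{itemize}
\item $\Holant(\F)$ is \#P-hard on simple graphs of girth at least $c\log n$.
\item Under \#ETH, for every $g\ge3$, it cannot be computed in time $O(2^{\gamma^gn})$ on graphs of girth at least $g$.
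\item Under \#ETH, for every $0<\varepsilon<1$, it cannot be computed in time $2^{O(n^{1-\varepsilon})}$ on simple graphs of girth at least $c\varepsilon\log n$.
\end{itemize}
\end{theorem}
\begin{proof}
The polynomial-time case is Theorem~\ref{Zhou}. In the other case, the first item follows from Theorem~\ref{Zhou} and Lemma~\ref{loggirth}. The other two are Lemma~\ref{ETHgirth}. Take the smaller of the two constants $c$.
\end{proof}

\begin{corollary}\label{four}
The three conclusions of Theorem~\ref{main} hold whenever $\Holant(\F)$ is \#P-hard. In particular, they hold for every finite algebraic Boolean signature set outside the tractable classes of \cite{LMW}. They hold on 4-regular graphs for every algebraic 4-ary Boolean signature outside the tractable classes of \cite{HF}.
\end{corollary}
\begin{proof}
If some base fails, apply the theorem. Otherwise a \#P-hard problem is computable in polynomial time. Then \#ETH is false and every problem is \#P-hard under Turing reductions, so the conclusions hold trivially.
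\end{proof}

\begin{remark}
For fixed $g$, the second item matches the $2^{O(n)}$ time of exhaustive summation. If all arities are at least 3, then every signature grid has girth $O(\log n)$ by the Moore bound, so the order of the girth in the first item is optimal. We have not proved that time $2^{\Omega(n)}$ is needed when the girth is also $\Omega(\log n)$. The third item is the bound we obtain in that range.
\end{remark}

\begin{remark}
Bipartiteness cannot be added to Corollary~\ref{four}. Let $\alpha^2=\mathfrak{i}$ and $h(a,b)=\alpha^{a+b}(-1)^{ab}$ for $a,b\in\{0,1\}$. Define $f(x_1,x_2,x_3,x_4)=h(x_1,x_3)$ if $x_1=x_2$ and $x_3=x_4$, and let $f$ be zero otherwise. The edges of a grid over $f$ split into closed trails, each carrying one bit. So $\Holant(f)$ is equivalent to $\#\mathrm{CSP}(h)$. This is \#P-hard, since $h$ is neither affine nor of product type \cite{CLX}. On a bipartite graph every closed trail has even length, so the factors $\alpha$ along it combine into powers of $\mathfrak{i}$. The instance is then affine and can be evaluated in polynomial time \cite{CLX}.
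\end{remark}

\end{document}
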